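\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\rm(\arabic*)}
\usepackage[hypertexnames=false]{hyperref}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
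\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Kgr}{\mathbf{K}^{\mathrm{gr}}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\NK}{\mathbf{NK}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\ch}{\mathrm{Ch}^\flat\,}
\newcommand{\iso}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Toric schemes associated with a strongly $\bZ^n$-graded ring]
{The algebraic $K$-theory of the toric schemes\\ associated with a
  strongly $\bZ^n$-graded ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A strongly $\bZ^n$-graded ring~$R$ and a fan determine a
  non-com\-mu\-ta\-tive toric scheme. The simplest complete example is
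  the projective line of \textsc{H\"uttemann} and \textsc{Montgomery},
  whose $K$-theory consists of two copies of that of~$R_0$. It is
  shown here that every complete regular fan gives a sum of copies of
  the $K$-theory of~$R_0$, one for each maximal cone, and that no
  other fan admits such a splitting natural in~$R$. The splitting is
  deduced from a formula valid for all regular fans, which involves
  only~$R_0$, the nil terms of $\bZ$-graded subrings of~$R$, and the
  combinatorics of the fan. For affine space one obtains the
  description of the iterated nil groups of an arbitrary ring
  conjectured by \textsc{Davis}.
\end{abstract}

\maketitle

\tableofcontents

\part*{Introduction}

\subsection*{Toric schemes and their algebraic $K$-theory}

Vector bundles on the projective line over a ring~$R_0$ are glued from
modules over $R_0[t^{-1}]$ and $R_0[t]$, and by work of \textsc{Bass}
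and \textsc{Quillen} their $K$-theory is twice that of~$R_0$.
\textsc{H\"uttemann} and \textsc{Montgomery}~\cite{HM} replaced
$R_0[t,t^{-1}]$ by an arbitrary strongly $\bZ$-graded ring~$R$. They
defined a projective line from the rings
$R_{\leq 0} \subseteq R \supseteq R_{\geq 0}$ and proved that
$K_q(\bP^1) \iso K_q(R_0) \oplus K_q(R_0)$ for $q \geq 0$. The thesis
of \textsc{Montgomery}~\cite{Mo} on projective spaces carries the
programme on to the projective plane and strongly $\bZ^2$-graded
rings.

The three rings just named belong to the three cones of the complete
fan in~$\bR$. Now let $R$ be strongly graded by $M = \bZ^n$, and let
$\Sigma$ be any fan in the dual space. Each cone~$\sigma$ gives the
subring $R^\sigma$ of elements with degrees in the dual cone, and
gluing modules over these rings defines the sheaves on a toric scheme
$X_\Sigma(R)$. We determine exactly for which fans the splitting
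persists. \emph{If $\Sigma$ is complete and regular, with $\mu$
  maximal cones, then
  \begin{equation*}
    K_q \big( X_\Sigma(R) \big) \iso K_q(R_0)^{\mu}
    \qquad \text{for all } q \in \bZ \ ,
    \tag{$\dagger$}
  \end{equation*}
  naturally in~$R$} (Theorem~\ref{thm:splitting}). The isomorphism is
induced by twisting sheaves. The fan need not be projective, and no
condition is imposed on~$R_0$. \emph{Conversely, a fan for which
  $(\dagger)$ holds naturally in~$R$, for some~$\mu$, is complete and
  regular} (Theorem~\ref{thm:converse}).

\medbreak

The splitting is a special case of a calculation that does not need
completeness. \emph{For every regular fan there is an equivalence of
  non-connective spectra
  \begin{equation*}
    \KK \big( X_\Sigma(R) \big) \simeq
    \big( \KK(R_0) \wedge Q_0 \big)_{hM} \ \vee
    \bigvee_{m \text{ primitive}}
    \big( \NK(R_{\bN m}) \wedge Q_m \big)_{hL_m}
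    \tag{$\ddagger$}
  \end{equation*}}%
(Theorem~\ref{thm:decomposition}). Here $\NK(R_{\bN m})$ is the nil
term of the ring $\bigoplus_{k \geq 0} R_{km}$, and $L_m$ is a
complement of $\bZ m$ in~$M$. The spectra $Q_m$ depend on the fan
alone, and their homology is given by the cohomology of explicit
simplicial complexes. For a complete fan all $Q_m$ with $m \neq 0$
vanish.

\medbreak

For commutative~$R$ the scheme $X_\Sigma(R)$ is the toric bundle
associated with the torsor $\mathrm{Spec}\,R \to \mathrm{Spec}\,R_0$.
Over a field, the $K$-theory of smooth toric varieties was studied by
\textsc{Merkurjev} and \textsc{Panin}~\cite{MP} and by
\textsc{Vezzosi} and \textsc{Vistoli}~\cite{VV}, and that of toric
bundles over a smooth base by \textsc{Sankaran} and
\textsc{Uma}~\cite{SU} and by \textsc{Joshua} and
\textsc{Krishna}~\cite{JK}. \textsc{H\"uttemann}~\cite{Hsplit} split
copies of $K(R_0)$ off the $K$-theory of untwisted projective toric
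schemes over more general rings. Counterexamples for singular toric
varieties are due to \textsc{Gubeladze}~\cite{Gu}, see
also~\cite{CHWW}. No novelty is claimed for~($\dagger$) in the case of
projective spaces, or of toric bundles over smooth varieties.

\medbreak

The proof differs from that in~\cite{HM}, and does not use global
sections. We apply the \textsc{Farrell}--\textsc{Jones} theorem
for~$\bZ^n$ to the graded modules over each~$R^\sigma$. This
decomposes $\KK(R^\sigma)$ naturally in~$\sigma$, along the lines of
\textsc{Davis}~\cite{Da} and \textsc{L\"uck} and
\textsc{Steimle}~\cite{LS2}. The main new step is the identification
of the summands (Proposition~\ref{prop:affine}). For the summand
$m = 0$ this is essentially the calculation of \textsc{Au},
\textsc{Huang} and \textsc{Walker}~\cite{AHW}, see also~\cite{HZ}. For
the others we filter complexes supported on a divisor by weight, a
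device familiar from geometric invariant theory~\cite{HL}. The
converse is proved with \textsc{Hochschild} homology. It uses
dilations, as in~\cite{CHWW}, and the relation between \textsc{Euler}
characteristics and logarithms of \textsc{Hilbert} series, as in
\textsc{Igusa}~\cite{Ig}.

\subsection*{Motivation}

Formula~($\ddagger$) places the projective line theorem and the
fundamental theorem of $K$-theory in one statement. For $n = 1$ and
the trivial fan it is the twisted
\textsc{Bass}--\textsc{Heller}--\textsc{Swan} decomposition, known in
various forms from \cite{LS1}, \cite{Hfund} and~\cite{KK}; that case
is an input to our proof. For the fan of affine space it yields
\[
  N^n K_q (\Lambda) \iso \bigoplus_{m} \ \bigoplus_{i=0}^{n-1}
  NK_{q-i}(\Lambda)^{\binom{n-1}{i}}
\]
for every ring~$\Lambda$, where $m$ runs through the primitive vectors
with positive entries (Corollary~\ref{cor:davis}). This is
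Conjecture~4 of~\cite{Da}. \textsc{Corti\~nas}, \textsc{Haesemeyer},
\textsc{Walker} and \textsc{Weibel}~\cite{CHWW2} proved it for
commutative $\bQ$-algebras; we know of no earlier proof in general.

\part{On $\bZ^n$-graded rings}

\section{Conventions and notation}

Rings are associative with~$1$, and modules are right modules. We fix
a lattice $M \iso \bZ^n$, $n \geq 1$, with dual~$M^*$. Let $\cM$
consist of~$0$ and the primitive elements of~$M$. For $m \in \cM$ we
fix a complement $L_m$ of $\bZ m$ in~$M$, with $L_{-m} = L_m$; thus
$L_0 = M$.

Cones are strongly convex rational polyhedral cones in~$M^*_\bR$, and
fans are finite and non-empty. A fan is \emph{regular} if each of its
cones is spanned by part of a basis of~$M^*$, and \emph{complete} if
its cones cover~$M^*_\bR$. We write $\tau \leq \sigma$ for the face
relation, $\sigma^\vee$ for the dual cone, and
$M_\sigma = M \cap \sigma^\perp$. The set of rays of~$\Sigma$ is
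$\Sigma(1)$, and $v_\rho$ is the primitive generator of the ray~$\rho$.

A \emph{diagram on~$\Sigma$} has structure maps $G(\sigma) \to G(\tau)$
for $\tau \leq \sigma$. For a diagram of abelian groups, $\lim^s G$ is
the cohomology of the cochain complex with terms
\begin{equation}
  \label{eq:cochains}
  \prod_{\sigma_0 < \dots < \sigma_s} G(\sigma_0) \ , \qquad 0 \leq s \leq n \ .
\end{equation}
For a diagram of spectra there is a spectral sequence
$\lim^s \pi_q G \Rightarrow \pi_{q-s} \holim G$. Homotopy limits
over~$\Sigma$ are finite, so they commute with wedges, smash products
and homotopy orbits.

We write $\hom$ for mapping spectra, and $\KK$ for the non-connective
$K$-theory of idempotent complete stable
$\infty$-categories~\cite{BGT}. The $K$-theory of a ring or
preadditive category is that of its perfect modules; it agrees with
the classical non-connective theory. The functor~$\KK$ preserves
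filtered colimits and is additive on semi-orthogonal decompositions.
We use localisation in the following form
(\cite[Theorem~2.1]{Ne} and \cite[\S9]{BGT}).

\begin{theorem}[\textsc{Thomason}, \textsc{Neeman}]
  \label{thm:localisation}
  Let $\cD \to \cD'$ be a functor of compactly generated stable
  $\infty$-categories which has a fully faithful right adjoint.
  Suppose that its kernel is generated by a set of compact objects
  of~$\cD$, and let $\cT$ be the thick subcategory they generate. Then
  there is a fibration sequence
  $\KK(\cT) \to \KK(\cD^c) \to \KK(\cD'^c)$, where $c$ indicates
  compact objects. \qed
\end{theorem}

\section{Strongly graded rings}

An $M$-graded ring~$R$ is \emph{strongly graded} if
$R_a R_b = R_{a+b}$ for all $a,b \in M$. By \textsc{Dade}~\cite{Dade},
multiplication then gives isomorphisms
$R_a \tensor_{R_0} R_b \iso R_{a+b}$, so each $R_a$ is an invertible
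$R_0$-bimodule, finitely generated projective on either side.
Moreover, $P \mapsto P \tensor_{R_0} R$ is an equivalence from
$R_0$-modules to graded $R$-modules. For $S \subseteq M_\bR$ and a
cone~$\sigma$ we put
\[
  R_S = \bigoplus_{a \in S \cap M} R_a \qquad \text{and} \qquad
  R^\sigma = R_{\sigma^\vee} \ .
\]

\begin{lemma}
  \label{lem:bimodules}
  Let $R$ be strongly graded, let $a,b \in M$, and let $\tau$,
  $\kappa$ be faces of~$\sigma$.
  \begin{enumerate}
  \item Multiplication gives isomorphisms
    \[
      R_{a+\sigma^\vee} \tensor_{R^\sigma} R_{b+\tau^\vee} \iso
      R_{a+b+\tau^\vee} \iso
      R_{b+\tau^\vee} \tensor_{R^\sigma} R_{a+\sigma^\vee} \ .
    \]
    In particular, $R_{a+\sigma^\vee}$ is an invertible
    $R^\sigma$-bimodule.
  \item The ring $R^\tau$ is flat over $R^\sigma$ on either side, and
    $R^\tau \tensor_{R^\sigma} R^\kappa \iso R^{\tau \cap \kappa}$.
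  \end{enumerate}
\end{lemma}

\begin{proof}
  For any $S$ we have
  $R_a \tensor_{R_0} R_S \iso R_{a+S} \iso R_S \tensor_{R_0} R_a$, and
  (1) follows. For~(2) write $\tau = \sigma \cap u^\perp$ with
  $u \in \sigma^\vee \cap M$. Then $R^\tau$ is the increasing union of
  the invertible bimodules $R_{-ku+\sigma^\vee}$, $k \geq 0$, and
  $R^{\tau \cap \kappa}$ is the union of the $R_{-ku+\kappa^\vee}$.
\end{proof}

\section{Graded $K$-theory}

Let $A$ be any $M$-graded ring. For an $M$-set~$S$ let $\cC_S(A)$ be
the preadditive category with object set~$S$, in which the morphisms
from $s$ to~$s'$ form the group $\bigoplus_{a+s=s'} A_a$ and are
composed by multiplication. This is a functor of both $A$ and~$S$.
For $S$ a point we recover~$A$. For $S = M$ we obtain the category of
the shifted graded modules $A(a)$, where $A(a)_c = A_{a+c}$. Hence
\[
  \Kgr(A) = \KK \big( \cC_M(A) \big)
\]
is the $K$-theory of perfect complexes of graded modules. The
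group~$M$ acts on it by translation of objects.

\begin{definition}
  For primitive $m \in M$ let $A[t_m]$ be the polynomial ring in a
  central variable of degree~$-m$. We define the spectrum with
  $M$-action $\NN_m(A)$ as the fibre of the map
  $\Kgr(A[t_m]) \to \Kgr(A)$ induced by $t_m \mapsto 0$. We also put
  $\NN_0(A) = \Kgr(A)$.
\end{definition}

Equivalently, $\NN_m(A)$ is the cofibre of the section
$\Kgr(A) \to \Kgr(A[t_m])$. If $R$ is strongly graded then so is
$R[t_m]$, and its part of degree~$0$ is isomorphic to $R_{\bN m}$.
\textsc{Dade}'s equivalence thus gives
\begin{equation}
  \label{eq:dade}
  \NN_0(R) \simeq \KK(R_0) \qquad \text{and} \qquad
  \NN_m(R) \simeq \NK(R_{\bN m}) \ ,
\end{equation}
where $\NK(R_{\bN m})$ denotes the fibre of
$\KK(R_{\bN m}) \to \KK(R_0)$. We let $M$ act on the right-hand sides
through these equivalences. On $\KK(R_0)$ the element~$a$ acts by
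$P \mapsto P \tensor_{R_0} R_a$.

\begin{lemma}
  \label{lem:triangular}
  Let $F \colon \cP \to \cQ$ be an exact functor of idempotent
  complete stable $\infty$-categories, and let $\lambda \in M^*$.
  Suppose that objects $P_a$, $a \in M$, generate $\cP$ as a thick
  subcategory, that the $FP_a$ generate~$\cQ$, and that
  \begin{enumerate}
  \item $\hom(P_a,P_b) \simeq 0 \simeq \hom(FP_a,FP_b)$ if
    $\pair{b-a}{\lambda} < 0$;
  \item $\hom(P_a,P_b) \to \hom(FP_a,FP_b)$ is an equivalence if
    $\pair{b-a}{\lambda} = 0$.
  \end{enumerate}
  Then $\KK(F)$ is an equivalence.
\end{lemma}

\begin{proof}
  Let $\cP_j$ be the thick subcategory generated by the $P_a$ with
  $\pair{a}{\lambda} = j$, and define $\cQ_j$ likewise. By~(1), the
  $\cP_j$ with $|j| \leq k$ form a semi-orthogonal decomposition of
  the thick subcategory they generate. Letting $k$ grow we find
  $\KK(\cP) \simeq \bigvee_j \KK(\cP_j)$, and similarly for~$\cQ$.
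  By~(2), $F$ restricts to equivalences $\cP_j \simeq \cQ_j$.
\end{proof}

\begin{corollary}
  \label{cor:weights}
  Let $m \in \cM$. Suppose that $\lambda \in M^*$ is non-negative on
  all $a$ with $A_a \neq 0$, and put
  $A' = \bigoplus_{\pair{a}{\lambda} = 0} A_a$.
  \begin{enumerate}
  \item If $\pair{m}{\lambda} = 0$, then $\NN_m(A') \to \NN_m(A)$ is
    an equivalence.
  \item If $\pair{m}{\lambda} < 0$, then $\NN_m(A) \simeq 0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The lemma, applied to the modules $A'(a)$, shows
  $\Kgr(A') \simeq \Kgr(A)$. For $m \neq 0$ the ring $A[t_m]$ also
  satisfies the hypothesis. Its part of $\lambda$-degree zero is
  $A'[t_m]$ in case~(1), and is $A'$ in case~(2).
\end{proof}

\section{From graded to ungraded $K$-theory}

The functor $\cC_M(A) \to A$ is $M$-invariant. So is the functor
$\cC_M(A[t_m]) \to A$ which sends $t_m$ to~$1$. We therefore have maps
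$\NN_m(A)_{hL_m} \to \KK(A)$ for all $m \in \cM$, natural in~$A$. The
next result combines two known theorems in the manner of \cite{Da}
and~\cite{LS2}.

\begin{proposition}
  \label{prop:FJ}
  For every $M$-graded ring~$A$ these maps induce an equivalence
  \[
    \bigvee_{m \in \cM} \NN_m(A)_{hL_m} \xrightarrow{\ \simeq\ } \KK(A) \ .
  \]
\end{proposition}

\begin{proof}
  The assignment $(a,s) \mapsto a+s$ identifies the homotopy colimit
  of $\cC_M(A)$ over the transport groupoid of~$S$ with $\cC_S(A)$, up
  to equivalence and naturally in~$S$. Hence
  $M/H \mapsto \KK(\cC_{M/H}(A))$ is the functor on the orbit category
  which \textsc{Bartels} and \textsc{Reich}~\cite{BR} attach to the
  additive closure of $\cC_M(A)$ with its $M$-action. Let $\mathbf{H}$
  be the associated spectrum-valued homology theory on $M$-spaces. The
  \textsc{Farrell}--\textsc{Jones} conjecture with coefficients in
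  additive categories holds for~$M$ (\textsc{Wegner}~\cite{We};
  for ring coefficients see \textsc{Quinn}~\cite{Qu}). It states that
  $\mathbf{H}(E) \to \mathbf{H}(\mathrm{pt}) = \KK(A)$ is an
  equivalence, where $E$ is an $M$-CW-complex whose fixed sets are
  contractible for cyclic subgroups and empty for all others.

  A non-trivial cyclic subgroup lies in exactly one maximal cyclic
  subgroup $H = \bZ m$. So we may construct~$E$ by gluing the mapping
  cylinders of the maps $EM \to E(M/H)$, for all such~$H$, along their
  common source. We have
  \[
    \mathbf{H}(EM) \simeq \Kgr(A)_{hM} \qquad \text{and} \qquad
    \mathbf{H} \big( E(M/H) \big) \simeq \KK \big( \cC_{M/H}(A) \big)_{hL_m} \ .
  \]

  Let $\Phi$ be translation by~$-m$ on $\cC_M(A)$. Its two twisted
  polynomial categories are $\cC_M(A[t_{\pm m}])$. Its twisted
  \textsc{Laurent} category is equivalent to $\cC_{M/H}(A)$, by
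  $a \mapsto a+H$ and $t_m \mapsto 1$. The twisted
  \textsc{Bass}--\textsc{Heller}--\textsc{Swan} theorem of
  \textsc{L\"uck} and \textsc{Steimle} \cite[Theorem~0.1]{LS1} says
  that the mapping torus of $\KK(\Phi)$ and the two nil terms
  decompose the $K$-theory of the \textsc{Laurent} category. That is,
  the map
  \[
    \Kgr(A)_{hH} \vee \NN_m(A) \vee \NN_{-m}(A) \longrightarrow
    \KK \big( \cC_{M/H}(A) \big)
  \]
  is an equivalence. It is $L_m$-equivariant by construction. Taking
  homotopy orbits shows that $\mathbf{H}(E(M/H))$ is the wedge of
  $\mathbf{H}(EM)$ and the two spectra $\NN_{\pm m}(A)_{hL_m}$. Gluing
  along $\mathbf{H}(EM)$ gives the result.
\end{proof}

\part{The toric schemes of a strongly $\bZ^n$-graded ring}

Throughout the rest of the paper $R$ denotes a strongly $M$-graded
ring. The fan~$\Sigma$ is regular unless the contrary is stated. We
abbreviate $X_\Sigma(R)$ to $X_\Sigma$ or~$X$.

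\section{Vector bundles and twisting sheaves}

\begin{definition}
  A \emph{sheaf on~$X$} is a diagram~$Y$ on~$\Sigma$ of
  $R^\sigma$-modules $Y^\sigma$ and $R^\sigma$-linear maps
  $Y^\sigma \to Y^\tau$, such that the induced maps
  $Y^\sigma \tensor_{R^\sigma} R^\tau \to Y^\tau$ are isomorphisms. It
  is a \emph{vector bundle} if each $Y^\sigma$ is finitely generated
  projective. The \emph{$K$-theory space} of~$X$ is
  \[
    K(X) = \Omega \big| q \mathcal{S}_\bullet \ch \Vect(X) \big| \ ,
  \]
  formed from bounded complexes of vector bundles. The weak
  equivalences are the componentwise quasi-isomorphisms, and the
  cofibrations are the injections whose cokernels consist of vector
  bundles.
\end{definition}

For the complete fan in~$\bR$ this is the definition of $K(\bP^1)$
in~\cite{HM}. With componentwise exactness, $\Vect(X)$ is an
idempotent complete exact category which contains the kernel of every
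componentwise surjection.

For $D = (d_\rho) \in \bZ^{\Sigma(1)}$ the \emph{twisting sheaf}
$\cO(D)$ has components
\[
  \cO(D)^\sigma = \bigoplus \big\{ R_a \ \big|\
  \pair{a}{v_\rho} \geq -d_\rho \text{ for all rays } \rho \leq \sigma \big\} \ ,
\]
with the inclusions as structure maps. By regularity there is
$u \in M$ with $\pair{u}{v_\rho} = d_\rho$ for all $\rho \leq \sigma$,
and then $\cO(D)^\sigma = R_{-u+\sigma^\vee}$. By
Lemma~\ref{lem:bimodules}, $\cO(D)$ is a vector bundle, and
$Y(D)^\sigma = Y^\sigma \tensor_{R^\sigma} \cO(D)^\sigma$ defines an
exact auto-equivalence $Y \mapsto Y(D)$ of the category of sheaves.

\section{Perfect complexes}

For an arbitrary fan we define stable $\infty$-categories
\[
  \cD(X) = \lim_{\sigma \in \Sigma} \cD(R^\sigma) \qquad \text{and} \qquad
  \Perf(X) = \lim_{\sigma \in \Sigma} \Perf(R^\sigma) \ ,
\]
where $\cD(R^\sigma)$ is the derived category and the limits are taken
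along base change. We put $\KK(X) = \KK(\Perf(X))$ and
$K_q(X) = \pi_q \KK(X)$. Objects of $\cD(X)$ are represented by
complexes of diagrams of modules satisfying the sheaf condition up to
quasi-isomorphism. Colimits are formed componentwise, and
$\hom(Y,Z) = \holim_\sigma \hom(Y^\sigma,Z^\sigma)$.

We return to regular fans. The next two sections adapt standard
arguments for schemes \cite{TT,Ne}; for untwisted toric schemes
compare~\cite{Hder}. Let $E_\sigma \in \bZ^{\Sigma(1)}$ have entry~$0$
at the rays of~$\sigma$, and entry~$1$ at all other rays.

\begin{lemma}
  \label{lem:sections}
  For $Y \in \Perf(X)$, $Z \in \cD(X)$ and $\sigma \in \Sigma$,
  restriction to~$\sigma$ induces an equivalence
  $\colim_k \hom \big( Y(-kE_\sigma), Z \big) \simeq \hom(Y^\sigma,Z^\sigma)$.
\end{lemma}

\begin{proof}
  The union of the bimodules $\cO(kE_\sigma)^\tau$ is
  $R^{\tau \cap \sigma}$. Since $Y^\tau$ is compact, the colimit is
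  \[
    \holim_\tau \hom_{R^\tau} \big( Y^\tau, Z^\tau \tensor_{R^\tau} R^{\tau \cap \sigma} \big)
    \simeq \holim_\tau \hom \big( Y^{\tau \cap \sigma}, Z^{\tau \cap \sigma} \big) \ .
  \]
  The map $\tau \mapsto \tau \cap \sigma$ is right adjoint to the
  inclusion of the poset of faces of~$\sigma$. The last limit may thus
  be taken over these faces, where it is the value at~$\sigma$.
\end{proof}

\begin{proposition}
  \label{prop:perfect}
  The category $\cD(X)$ is compactly generated by the twisting
  sheaves, and its compact objects form $\Perf(X)$. The functor
  $\cD^b(\Vect(X)) \to \Perf(X)$ is an equivalence. Consequently
  $K(X) \simeq \Omega^\infty \KK(X)$.
\end{proposition}

\begin{proof}
  Objects of $\Perf(X)$ are compact because the limit over~$\Sigma$ is
  finite. If $\hom(\cO(D),Z) \simeq 0$ for all~$D$, then every
  $Z^\sigma$ vanishes by Lemma~\ref{lem:sections}. So the twisting
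  sheaves generate. The compact objects form their thick closure,
  which must be $\Perf(X)$.

  For vector bundles $Y$ and~$Z$ consider the maps
  \[
    \mathrm{Ext}^p_{\Vect(X)}(Y,Z) \longrightarrow \pi_{-p} \hom(Y,Z) \ .
  \]
  Both sides vanish for $p < 0$, and the map is bijective for $p = 0$.
  For $p > 0$, each class on the left is killed by some surjection of
  vector bundles $Y' \to Y$. The same holds on the right. Indeed, a
  class restricts to zero at each~$\sigma$ since $Y^\sigma$ is
  projective. By Lemma~\ref{lem:sections} it is therefore killed by
  $\bigoplus_\sigma Y(-kE_\sigma) \to Y$ for large~$k$, and this map
  is surjective. We thus have a morphism of effaceable
  $\delta$-functors of~$Y$ which is bijective in degree~$0$, hence in
  all degrees.

  It follows that $\cD^b(\Vect(X)) \to \Perf(X)$ is fully faithful.
  Its source is idempotent complete \cite[Theorem~2.8]{BS} and its
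  image contains the twisting sheaves, so it is an equivalence.
  Finally, the \textsc{Waldhausen} $K$-theory of $\ch \Vect(X)$ is the
  connective $K$-theory of its localisation $\cD^b(\Vect(X))$
  \cite[\S7]{BGT}.
\end{proof}

\section{Descent}

\begin{proposition}
  \label{prop:descent}
  The map $\KK(X) \to \holim_{\sigma \in \Sigma} \KK(R^\sigma)$ is an
  equivalence.
\end{proposition}

\begin{proof}
  We use induction on the number of cones, the case $\Sigma = \{0\}$
  being trivial. Let $\sigma \neq 0$ be a maximal cone, let
  $\Sigma' = \Sigma \setminus \{\sigma\}$, and let $\partial\sigma$ be
  the fan of proper faces of~$\sigma$. A limit over~$\Sigma$ is the
  pullback of the limit over~$\Sigma'$ and the value at~$\sigma$ over
  the limit over~$\partial\sigma$. It thus suffices to show that the
  maps
  \begin{equation}
    \label{eq:rows}
    \KK(X_\Sigma) \to \KK(X_{\Sigma'}) \qquad \text{and} \qquad
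    \KK(R^\sigma) \to \KK(X_{\partial\sigma})
  \end{equation}
  have the same fibre, by restriction to~$\sigma$.

  The functor $j^* \colon \cD(R^\sigma) \to \cD(X_{\partial\sigma})$
  has the right adjoint $j_* Z = \holim_{\tau < \sigma} Z^\tau$. For
  $\kappa < \sigma$, Lemma~\ref{lem:bimodules} gives
  $j_*Z \tensor_{R^\sigma} R^\kappa \simeq \holim_\tau Z^{\tau \cap \kappa} \simeq Z^\kappa$.
  So $j_*$ is fully faithful.

  Let $v_1,\dots,v_d$ be the primitive generators of~$\sigma$, and
  choose $u_i \in M$ with $\pair{u_i}{v_j} = \delta_{ij}$. Consider
  the complexes of bimodules
  \[
    \Gamma_k = \big( R^\sigma \to R_{-ku_1+\sigma^\vee} \big)
    \tensor_{R^\sigma} \dots \tensor_{R^\sigma}
    \big( R^\sigma \to R_{-ku_d+\sigma^\vee} \big) \ ,
  \]
  with $R^\sigma$ in degree~$0$ in each factor. They are perfect as
  right modules. They lie in the kernel of~$j^*$, since base change
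  to~$R^\tau$ makes the $i$th factor acyclic when $v_i \notin \tau$.
  Their colimit~$\Gamma$ is the total fibre of the cube
  $\tau \mapsto R^\tau$, $\tau \leq \sigma$. Hence the fibre of
  $Y \to j_*j^*Y$ is $Y \tensor_{R^\sigma} \Gamma$. As $R^\sigma$
  generates $\cD(R^\sigma)$, the $\Gamma_k$ generate the kernel
  of~$j^*$.

  The functor $\cD(X_\Sigma) \to \cD(X_{\Sigma'})$ is a pullback
  of~$j^*$. It has the same kernel, and the fully faithful right
  adjoint $Z \mapsto (Z, j_*(Z|_{\partial\sigma}))$. The
  objects~$\Gamma_k$, extended by zero, are compact in $\cD(X_\Sigma)$
  by Proposition~\ref{prop:perfect}. Theorem~\ref{thm:localisation}
  now identifies both fibres in~\eqref{eq:rows} with the $K$-theory of
  the thick closure of the~$\Gamma_k$.
\end{proof}

\part{The algebraic $K$-theory of the toric schemes}

\section{The affine pieces}

Propositions~\ref{prop:FJ} and~\ref{prop:descent} reduce our task to
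understanding the diagrams $\sigma \mapsto \NN_m(R^\sigma)$. The key
point is that $\NN_m$ does not change on removing a divisor along
which the character~$m$ vanishes.

\begin{lemma}
  \label{lem:invert}
  Let $v$ be one of the primitive generators of the regular
  cone~$\sigma$, and let $\sigma'$ be the face spanned by the others.
  If $m$ is primitive and $\pair{m}{v} > 0$, then
  $\NN_m(R^\sigma) \to \NN_m(R^{\sigma'})$ is an equivalence.
\end{lemma}

\begin{proof}
  Choose $u \in M_{\sigma'}$ with $\pair{u}{v} = 1$. We treat two
  cases at once. Let $B \subseteq B'$ be either
  $R^\sigma \subseteq R^{\sigma'}$ or
  $R^\sigma[t_m] \subseteq R^{\sigma'}[t_m]$. For $k \in \bZ$ let
  $J^k$ be $R_{ku+\sigma^\vee}$ or $R_{ku+\sigma^\vee}[t_m]$,
  respectively, and write $J = J^1$. These are invertible graded
  $B$-bimodules with union~$B'$, and
  $J^k \iso R_{ku} \tensor_{R_0} B$.

  Since $B'$ is flat over~$B$ and $B' \tensor_B B' = B'$, base change
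  on the derived categories of graded modules has a fully faithful
  right adjoint. The modules $T_a = (B/J)(a)$, $a \in M$, are perfect
  and lie in its kernel. They also generate the kernel. Indeed, an
  object~$Y$ of the kernel is equivalent to
  $Y \tensor^{L}_B (B'/B)[-1]$, so it is built from shifts of~$B'/B$.
  The module $B'/B$ has an exhaustive filtration with quotients
  \[
    J^{-k}/J^{-k+1} \iso R_{-ku} \tensor_{R_0} (B/J) \ , \qquad k \geq 1 \ ,
  \]
  and each of these is a summand of a finite sum of modules~$T_a$. By
  Theorem~\ref{thm:localisation}, the fibre of $\Kgr(B) \to \Kgr(B')$
  is $\KK(\cT_B)$, where $\cT_B$ is the thick closure of the~$T_a$.

  The projective resolution $J \to B$ of $B/J$ shows that
  $\hom(T_a,T_b)$ is the part of degree $b-a$ of a two-term complex
  \[
    B/J \longrightarrow \Hom_B(J,B/J) \iso J^{-1}/B \ .
  \]
  The variable $t_m$ has negative $v$-degree, by hypothesis. So $B/J$
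  is concentrated in $v$-degrees at most~$0$, and $J^{-1}/B$ in
  $v$-degrees at most~$-1$. The part of $v$-degree~$0$ of the complex
  is $R^\sigma/R_{u+\sigma^\vee}$ for both choices of~$B$. Hence
  Lemma~\ref{lem:triangular}, with $\lambda = -v$, applies to the base
  change functor $\cT_{R^\sigma} \to \cT_{R^\sigma[t_m]}$. The
  vertical fibres in the square
  \[
    \begin{array}{ccc}
      \Kgr(R^\sigma) & \longrightarrow & \Kgr(R^\sigma[t_m]) \\
      \downarrow && \downarrow \\
      \Kgr(R^{\sigma'}) & \longrightarrow & \Kgr(R^{\sigma'}[t_m])
    \end{array}
  \]
  therefore agree, and then so do the horizontal cofibres.
\end{proof}

If $m \in \sigma^\vee$ then $\sigma \cap m^\perp$ is a face
of~$\sigma$. For $m \in \cM$ we define a diagram of pointed $M$-sets
on~$\Sigma$ by
\[
  Z_m(\sigma) =
  \begin{cases}
    \big( M/M_{\sigma \cap m^\perp} \big)_+ & \text{if } m \in \sigma^\vee \ , \\
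    * & \text{otherwise,}
  \end{cases}
\]
with the projections as structure maps.

\begin{proposition}
  \label{prop:affine}
  For $m \in \cM$ there is an equivalence
  \[
    \NN_m(R^\sigma) \simeq \NN_m(R) \wedge Z_m(\sigma)
  \]
  of diagrams on~$\Sigma$ of spectra with $M$-action, the action on
  the right being diagonal.
\end{proposition}

\begin{proof}
  If $m \notin \sigma^\vee$ then $\pair{m}{v_\rho} < 0$ for some
  $\rho \leq \sigma$, and $\NN_m(R^\sigma) \simeq 0$ by
  Corollary~\ref{cor:weights}(2). So both diagrams vanish outside the
  subfan $\{\sigma \mid m \in \sigma^\vee\}$. Such diagrams are the
  left \textsc{Kan} extensions of their restrictions, and it suffices
  to compare them on the subfan.

  There we put $\tau = \sigma \cap m^\perp$. The inclusions of graded
  rings give maps
  \begin{equation}
    \label{eq:zigzag}
    \NN_m(R^\sigma) \longrightarrow \NN_m(R^\tau) \longleftarrow \NN_m(R_{\tau^\perp}) \ ,
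  \end{equation}
  natural in~$\sigma$. The first is an equivalence by
  Lemma~\ref{lem:invert}, applied in turn to the rays of~$\sigma$ not
  in~$\tau$. The second is an equivalence by
  Corollary~\ref{cor:weights}(1), with $\lambda$ a lattice point in
  the relative interior of~$\tau$.

  Now let $L$ be a subgroup of~$M$ containing~$m$, and let $B$ be one
  of the strongly graded rings $R$ and~$R[t_m]$. Consider the functor
  \begin{equation}
    \label{eq:cosets}
    \cC_M(B_L) \longrightarrow \coprod_{M/L} \cC_M(B) \ , \qquad
    a \mapsto (a, a+L) \ ,
  \end{equation}
  where the coproduct has only zero morphisms between different
  summands. It is fully faithful. As $B$ is strongly graded, each
  $B(a)$ is a summand of a finite sum of copies of any given~$B(c)$.
  So \eqref{eq:cosets} is a \textsc{Morita} equivalence. It is
  equivariant for the diagonal action, and natural in $L$ and~$B$.
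  Since $(R[t_m])_L = R_L[t_m]$, we obtain a natural equivalence
  $\NN_m(R_L) \simeq \NN_m(R) \wedge (M/L)_+$. Take $L = M_\tau$.
\end{proof}

\section{The coefficient spectra}

\begin{definition}
  For $m \in \cM$ we define the spectrum with $M$-action
  \[
    Q_m = \holim_{\sigma \in \Sigma} \Sigma^\infty Z_m(\sigma) \ .
  \]
\end{definition}

For $\tau \in \Sigma$, regularity implies that
$a \mapsto \prod_{\rho \leq \tau} x_\rho^{\pair{a}{v_\rho}}$
identifies $\bZ[M/M_\tau]$ with the \textsc{Laurent} polynomial ring
in variables $x_\rho$, $\rho \leq \tau$. Splitting off the constants
in each variable gives a decomposition of abelian groups
\begin{equation}
  \label{eq:I}
  \bZ[M/M_\tau] = \bigoplus_{\theta \leq \tau} I_\theta \ , \qquad
  I_\theta = \bigotimes_{\rho \leq \theta} (x_\rho - 1)\,\bZ[x_\rho^{\pm 1}] \ .
\end{equation}
Passing to a face of~$\tau$ sets some variables equal to~$1$, and is a
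projection onto summands. The \emph{face ring} of~$\Sigma$ is
\[
  F_\Sigma = \bZ \big[ x_\rho^{\pm 1} \mid \rho \in \Sigma(1) \big] \Big/
  \Big( \prod_{\rho \in I} (x_\rho - 1) \Big) \ = \ \bigoplus_{\theta \in \Sigma} I_\theta \ ,
\]
where $I$ runs through the sets of rays not contained in a cone
of~$\Sigma$. It is a $\bZ[M]$-algebra by
$a \mapsto \prod_\rho x_\rho^{\pair{a}{v_\rho}}$, and is additively
generated by the monomials $x^D$, $D \in \bZ^{\Sigma(1)}$.

For $\theta \in \Sigma$ with $\theta \subseteq m^\perp$ we define a
simplicial complex $\Delta_{\theta,m}$. Its simplices are the sets of
rays $\rho$ with $\pair{m}{v_\rho} < 0$ which together with~$\theta$
span a cone of~$\Sigma$. By convention, the reduced cohomology of the
empty complex is the coefficient group, placed in degree~$-1$.

\begin{lemma}
  \label{lem:coefficients}
  Let $\Pi$ be an abelian group, and let $\bZ[Z_m]$ be the diagram of
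  reduced free abelian groups on~$Z_m$. Then
  \[
    \lim\nolimits^s \big( \Pi \tensor \bZ[Z_m] \big) \iso
    \bigoplus_{\theta \in \Sigma,\ \theta \subseteq m^\perp}
    \tilde H^{s-1} \big( \Delta_{\theta,m};\, \Pi \tensor I_\theta \big) \ .
  \]
  For $\Pi = \bZ$ this is $H_{-s}(Q_m)$. Moreover:
  \begin{enumerate}
  \item For $m = 0$ the limit is $\Pi \tensor F_\Sigma$, and the higher
    limits vanish.
  \item If $\Sigma$ is complete and $m \neq 0$, then $Q_m \simeq 0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:I} the diagram is a direct sum, over
  $\theta \subseteq m^\perp$, of diagrams~$G_\theta$. The value of
  $G_\theta$ at~$\sigma$ is $\Pi \tensor I_\theta$ if
  $\sigma \geq \theta$ and $m \in \sigma^\vee$, and is zero otherwise.
  Put $U = \{\sigma \geq \theta\}$ and
  $W = \{\sigma \in U \mid m \notin \sigma^\vee\}$. The
  complex~\eqref{eq:cochains} for $G_\theta$ is the relative cochain
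  complex of the nerves of $U$ and~$W$. The poset~$U$ has a least
  element, so
  $\lim^s G_\theta \iso \tilde H^{s-1}(W; \Pi \tensor I_\theta)$. Send
  $\sigma \in W$ to its face spanned by~$\theta$ and the rays on which
  $m$ is negative. This is a deformation retraction of~$W$ onto the
  poset of non-empty simplices of $\Delta_{\theta,m}$, and the formula
  follows. The statement about homology follows from the spectral
  sequence of the homotopy limit.

  For $m = 0$ all the complexes are empty, which gives~(1). In the
  situation of~(2), the cones containing~$\theta$ project to a
  complete simplicial fan in $M^*_\bR/\bR\theta$, and $m$ is a
  non-zero linear form on this space. Write a point~$y$ as a positive
  combination of the generators of its minimal cone. Let $y^-$ be the
  sum of the terms on which $m$ is negative, and $y^+ = y - y^-$. The
  homotopy $y^- + r y^+$, $0 \leq r \leq 1$, retracts the open half
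  space $\{m < 0\}$ onto the cone over $\Delta_{\theta,m}$ with its
  apex removed. So every $\Delta_{\theta,m}$ is contractible. Taking
  for~$\Pi$ the stable stems, we see that $\pi_* Q_m = 0$.
\end{proof}

The following fact is known, compare~\cite{VV}. We include the short
argument.

\begin{lemma}
  \label{lem:free}
  If $\Sigma$ is complete, with $\mu$ maximal cones, then $F_\Sigma$
  is a free $\bZ[M]$-module of rank~$\mu$.
\end{lemma}

\begin{proof}
  Orient the cones, using one orientation of $M^*_\bR$ for all maximal
  cones. Put $C^j = \bigoplus_{\dim \sigma = n-j} \bZ[M/M_\sigma]$.
  The projections, signed by incidence numbers, give a complex of
  $\bZ[M]$-modules
  \[
    0 \to F_\Sigma \to C^0 \to C^1 \to \dots \to C^n \to 0 \ .
  \]
  By~\eqref{eq:I}, the complex $C^\bullet$ is the sum over~$\theta$ of
  the augmented chain complexes of the links of~$\theta$, with
  coefficients in~$I_\theta$. These links are spheres, and
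  $I_\theta \subseteq F_\Sigma$ maps isomorphically to the top cycles.
  So the displayed complex is exact.

  If $\dim \sigma = n-j$ then $M_\sigma$ has rank~$j$, and
  $\bZ[M/M_\sigma]$ has a \textsc{Koszul} resolution of length~$j$. By
  downward induction, the module of cocycles in~$C^j$ has projective
  dimension at most~$j$. Hence $F_\Sigma$ is projective. It is
  finitely generated of rank~$\mu$, since $C^0 = \bZ[M]^\mu$ and the
  other $C^j$ are torsion. By \textsc{Swan}~\cite{Sw}, finitely
  generated projective modules over $\bZ[M]$ are free.
\end{proof}

\section{The decomposition}

\begin{theorem}
  \label{thm:decomposition}
  Let $R$ be a strongly $M$-graded ring and $\Sigma$ a regular fan.
  There is an equivalence of spectra
  \[
    \KK \big( X_\Sigma(R) \big) \simeq
    \big( \KK(R_0) \wedge Q_0 \big)_{hM} \ \vee
    \bigvee_{m \text{ \rm primitive}}
    \big( \NK(R_{\bN m}) \wedge Q_m \big)_{hL_m} \ .
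  \]
  The first summand is
  $\big( \holim_\sigma \Kgr(R^\sigma) \big)_{hM}$, mapped to $\KK(X)$
  by forgetting the grading.
\end{theorem}

\begin{proof}
  Apply Propositions~\ref{prop:descent}, \ref{prop:FJ}
  and~\ref{prop:affine}, in this order, and move the finite homotopy
  limit inside:
  \[
    \KK(X) \simeq \holim_\sigma \bigvee_{m \in \cM} \NN_m(R^\sigma)_{hL_m}
    \simeq \bigvee_{m \in \cM} \big( \NN_m(R) \wedge Q_m \big)_{hL_m} \ .
  \]
  Now use~\eqref{eq:dade}.
\end{proof}

When $\Sigma$ consists of the faces of one cone~$\sigma$ we have
$Q_m = \Sigma^\infty Z_m(\sigma)$, and the theorem computes
$\KK(R^\sigma)$. In particular it covers twisted polynomial rings in
several variables. We spell out the top-dimensional part of the
untwisted case.

\begin{corollary}
  \label{cor:davis}
  For every ring~$\Lambda$ and every $q \in \bZ$, the iterated nil
  groups of \textsc{Bass} are given by
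  \[
    N^n K_q (\Lambda) \iso \bigoplus_{m} \ \bigoplus_{i=0}^{n-1}
    NK_{q-i}(\Lambda)^{\binom{n-1}{i}} \ ,
  \]
  where $m$ runs through the primitive elements of $\bZ^n$ with all
  entries positive.
\end{corollary}

\begin{proof}
  Let $R = \Lambda[\bZ^n]$, and let $\sigma$ be the positive orthant,
  so that $A = R^\sigma$ is a polynomial ring in $n$ variables. Let
  $A^{(j)}$ be the subring omitting the $j$th variable. Then
  $N^nK_q(\Lambda)$ is the cokernel of
  $\bigoplus_j K_q(A^{(j)}) \to K_q(A)$. By naturality of
  Proposition~\ref{prop:FJ} we can compute it for each $m \in \cM$
  separately.

  We apply Corollary~\ref{cor:weights}, with $\lambda$ the $j$th
  coordinate or its negative. If some $m_j < 0$ then
  $\NN_m(A) \simeq 0$. If some $m_j = 0$ then
  $\NN_m(A^{(j)}) \simeq \NN_m(A)$. Neither case contributes. If all
  $m_j > 0$ then all $\NN_m(A^{(j)})$ vanish, and
  $\NN_m(A) \simeq \NN_m(R)$ by Proposition~\ref{prop:affine}. Sending
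  the elements of~$\bZ^n$ to~$1$ defines an $M$-invariant equivalence
  from $\cC_M(R[t_m])$ to the ring $\Lambda[t_m]$. Thus $\NN_m(R)$ is
  $\NK(\Lambda[t_m])$ with trivial action, and its homotopy groups are
  the groups $NK_*(\Lambda)$. The contribution of~$m$ is
  $\pi_q \big( \NN_m(R) \wedge (BL_m)_+ \big)$. Finally, the
  $(n-1)$-torus $BL_m$, with a disjoint base point, splits stably into
  $\binom{n-1}{i}$ spheres of each dimension~$i$.
\end{proof}

\section{The splitting result}

Let $\ch \mathbf{P}(R_0)$ be the category of bounded complexes of
finitely generated projective $R_0$-modules. For a finite sum
$b = \sum_D c_D x^D$ with integer coefficients we define an exact
functor
\[
  \Psi_b \colon \ch \mathbf{P}(R_0) \to \ch \Vect(X) \ , \quad
  C \mapsto C \tensor_{R_0} \Big( \bigoplus_{c_D > 0} \cO(D)^{c_D}
  \oplus \bigoplus_{c_D < 0} \cO(D)^{-c_D}[1] \Big) \ .
\]

\begin{theorem}
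  \label{thm:splitting}
  Let $\Sigma$ be a complete regular fan with $\mu$ maximal cones, and
  let $b_1,\dots,b_\mu$ represent a basis of $F_\Sigma$
  over~$\bZ[M]$. For every strongly $M$-graded ring~$R$, the functor
  $\Psi_{b_1} + \dots + \Psi_{b_\mu}$ induces homotopy equivalences
  \[
    K(R_0)^\mu \xrightarrow{\ \simeq\ } K \big( X_\Sigma(R) \big)
    \qquad \text{and} \qquad
    \KK(R_0)^\mu \xrightarrow{\ \simeq\ } \KK \big( X_\Sigma(R) \big) \ .
  \]
  The resulting isomorphisms of $K$-groups are natural in~$R$.
\end{theorem}

\begin{proof}
  A basis exists by Lemma~\ref{lem:free}. By
  Proposition~\ref{prop:perfect} it is enough to consider spectra. Put
  $G = \holim_\sigma \Kgr(R^\sigma)$. Theorem~\ref{thm:decomposition}
  and Lemma~\ref{lem:coefficients}(2) show that $G_{hM} \to \KK(X)$ is
  an equivalence. Proposition~\ref{prop:affine} and
  Lemma~\ref{lem:coefficients}(1) show that
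  \[
    \pi_q G = K_q(R_0) \tensor F_\Sigma \ \subseteq\
    \prod_\sigma K_q(R_0) \tensor \bZ[M/M_\sigma] \ ,
  \]
  with diagonal action. This $M$-module is the direct sum of the
  translates of the subgroup $\bigoplus_i K_q(R_0) \tensor b_i$, so it
  is induced from the trivial group. The homotopy orbit spectral
  sequence collapses, and the composite
  \begin{equation}
    \label{eq:basis}
    \bigoplus_{i=1}^\mu K_q(R_0) \tensor b_i \longrightarrow \pi_q G
    \longrightarrow K_q(X)
  \end{equation}
  is an isomorphism.

  It remains to identify this map. The modules
  $P \tensor_{R_0} \cO(D)^\sigma$ are graded, so $\Psi_{x^D}$ lifts to
  a map $\KK(R_0) \to G$. We claim that the lift sends
  $\xi \in K_q(R_0)$ to $\xi \tensor x^D$. This can be checked at each
  cone~$\sigma$. Write $\cO(D)^\sigma = R_{-u+\sigma^\vee}$. Then
  $P \tensor_{R_0} \cO(D)^\sigma$ is induced from the graded
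  $R_{\sigma^\perp}$-module $P \tensor_{R_0} R_{-u+\sigma^\perp}$. The
  latter is a summand of a sum of copies of $R_{\sigma^\perp}(u)$, and
  its base change to~$R$ is $P \tensor_{R_0} R$. Under
  \eqref{eq:zigzag} and~\eqref{eq:cosets} it thus corresponds to
  $P \tensor_{R_0} R$ in the summand indexed by $u + M_\sigma$,
  naturally in~$P$. This coset is the monomial
  $\prod_{\rho \leq \sigma} x_\rho^{d_\rho}$, which proves the claim.
  By additivity, \eqref{eq:basis} is induced by
  $\Psi_{b_1} + \dots + \Psi_{b_\mu}$.

  The $b_i$ depend on the fan only. For a homomorphism $R \to R'$ of
  strongly graded rings we have $R_a \tensor_{R_0} R'_c \iso R'_{a+c}$,
  so base change preserves twisting sheaves. This gives naturality.
\end{proof}

\begin{example}
  For the fan of $\bP^n$, with rays $\rho_0,\dots,\rho_n$, the
  group~$M$ is identified with the monomials of total degree zero in
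  $x_0,\dots,x_n$. Writing $x_i = g_i x_0$ with $g_i \in M$ we find
  $F_\Sigma = \bZ[M][x_0^{\pm 1}] \big/ \prod_i (g_i x_0 - 1)$. So
  $x_0^{-n}, \dots, x_0^{-1}, 1$ is a basis. For $n = 1$, with
  $\rho_0$ the negative ray, the functor of
  Theorem~\ref{thm:splitting} is the functor
  $\Psi_{-1,0} + \Psi_{0,0}$ in the main theorem of~\cite{HM}.
\end{example}

\section{The converse}

In this section the fan is arbitrary. For $R = \bQ[\epsilon][M]$ with
$\epsilon^2 = 0$, the spectrum $\KK(X_\Sigma(R))$ is the $K$-theory of
the usual toric scheme over~$\bQ[\epsilon]$. The group
$\Hom(M,\bQ^\times)$ acts on this ring by graded automorphisms which
fix~$R_0$.

\begin{theorem}
  \label{thm:converse}
  For a fan~$\Sigma$ the following are equivalent.
  \begin{enumerate}
  \item The fan is complete and regular.
  \item For some $\mu$ there are isomorphisms
    $K_q(X_\Sigma(R)) \iso K_q(R_0)^\mu$, $q \geq 0$, natural in the
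    strongly $M$-graded ring~$R$.
  \item The group $\Hom(M,\bQ^\times)$ acts trivially on
    $K_q \big( X_\Sigma(\bQ[\epsilon][M]) \big)$ for all large~$q$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:splitting} shows that (1) implies~(2), and (2)
  clearly implies~(3). Assume~(3). Put
  $S_\sigma = \sigma^\vee \cap M$, and write $z^a$ for the monomials
  in~$\bQ[M]$.

  \medbreak\noindent
  \emph{Step 1: passage to \textsc{Hochschild} homology.} Let $C(A)$
  be the \textsc{Hochschild} complex of a commutative
  $\bQ$-algebra~$A$. By \textsc{Goodwillie}'s theorem \cite{Go,CW},
  the relative spectrum $\KK(A[\epsilon],(\epsilon))$ is rationally
  and naturally equivalent to the suspension of relative cyclic
  homology. Grade the normalised complex of $\bQ[\epsilon]$ by powers
  of~$\epsilon$. The part of degree $w > 0$ has rank one in
  homological degrees $w-1$ and~$w$, and is zero elsewhere. For even
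  $w$ it is acyclic. For odd $w$ its differential vanishes and
  \textsc{Connes}' operator is an isomorphism. The \textsc{K\"unneth}
  formula therefore identifies $\KK(A[\epsilon],(\epsilon))$
  rationally with $\bigoplus_{j \geq 0} C(A)[2j+1]$, naturally in~$A$.

  By \textsc{Zariski} descent \cite[\S8]{TT}, each homology group of
  $\holim_\sigma C(\bQ[S_\sigma])$ is thus an equivariant summand of
  $K_q \tensor \bQ$ of our scheme, for arbitrarily large~$q$. This
  homology is $M$-graded, and $\phi \in \Hom(M,\bQ^\times)$ acts in
  weight~$u$ by~$\phi(u)$. So it vanishes in all weights $u \neq 0$.
  Using the natural \textsc{Hodge} decomposition
  $C = \bigoplus_p C^{(p)}$ \cite[\S4.5]{Lo} we obtain
  \begin{equation}
    \label{eq:acyclic}
    \holim_\sigma C^{(p)} \big( \bQ[S_\sigma] \big)_u \simeq 0
    \qquad \text{for all } p \text{ and all } u \neq 0 \ .
  \end{equation}

  Write $H^p_i(\sigma)_u$ for the $i$th homology of
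  $C^{(p)}(\bQ[S_\sigma])_u$, and put
  \[
    c_\sigma = \sum_s (-1)^s\, \# \{ \sigma = \sigma_0 < \dots < \sigma_s \} \ .
  \]
  By~\eqref{eq:cochains}, a diagram~$G$ of finite-dimensional vector
  spaces satisfies
  $\sum_s (-1)^s \dim \lim^s G = \sum_\sigma c_\sigma \dim G(\sigma)$.
  We have $c_\sigma = 1$ for a maximal cone. A \emph{wall} is a
  cone~$\theta$ of dimension $n-1$; for it, $c_\theta$ is $1$ minus
  the number of $n$-dimensional cones containing~$\theta$.

  \medbreak\noindent
  \emph{Step 2: the fan is complete.} Fix $m \neq 0$, $p$ and~$i$. We
  claim that for large~$k$ the space $H^p_i(\sigma)_{km}$ vanishes
  unless $m \in \sigma^\vee$ and $i = p$, and that it then has
  dimension $\binom{n - \dim(\sigma \cap m^\perp)}{p}$.

  The case $m \notin \sigma^\vee$ is clear. Otherwise put
  $\tau = \sigma \cap m^\perp$ and $B = \bQ[S_\sigma \cap \tau^\perp]$.
  Chains of weight~$km$ involve only monomials from~$B$, since
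  $\sigma^\vee \cap \tau^\perp$ is a face of~$\sigma^\vee$
  containing~$m$. As $m$ lies in the relative interior of that face,
  $B[z^{-m}] = \bQ[M_\tau]$. The graded $B$-module
  $H = H_i(C^{(p)}(B))$ is finitely generated, and
  $H[z^{-m}] = H_i(C^{(p)}(\bQ[M_\tau]))$. The latter is the module of
  $p$-forms if $i = p$, and is zero otherwise. So it suffices to see
  that $z^m \colon H_{km} \to H_{(k+1)m}$ is bijective for large~$k$.
  This is obvious if $z^m$ is a unit of~$B$. If not, then
  $\bigoplus_{k \geq 0} H_{km}$ is finitely generated over~$\bQ[z^m]$,
  because its graded submodules can be recovered from the
  $B$-submodules of~$H$ they generate. The claim follows.

  Choose $k$ so that the claim holds for all~$\sigma$ and all
  $p \leq n$, $i \leq 2n$. In the spectral sequence
  for~\eqref{eq:acyclic}, with $u = km$, no differential then enters
  or leaves the row $i = p$. This row must vanish. Taking its
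  \textsc{Euler} characteristic for each~$p$ gives the polynomial
  identity
  \begin{equation}
    \label{eq:euler1}
    \sum_{\sigma \,:\, m \in \sigma^\vee} c_\sigma\,
    (1+y)^{\,n - \dim(\sigma \cap m^\perp)} = 0 \ .
  \end{equation}

  Let $d$ be the largest dimension of a cone of~$\Sigma$. If $d < n$,
  choose $m \neq 0$ orthogonal to a $d$-dimensional cone. The
  coefficient of $(1+y)^{n-d}$ in~\eqref{eq:euler1} is then the number
  of $d$-dimensional cones in~$m^\perp$, which is not zero. Hence
  $d = n$. Next, for any $m \neq 0$, the coefficient of $1+y$ is the
  number of walls in~$m^\perp$ which lie in no $n$-dimensional cone on
  the side $m \leq 0$. So every wall lies in two $n$-dimensional
  cones. If $\Sigma$ were not complete, we could join an interior
  point of an $n$-dimensional cone to a point outside the support, by
  a segment missing all cones of dimension less than $n-1$. Its last
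  point in the support would lie in the relative interior of a wall
  with a cone on either side, which is absurd.

  \medbreak\noindent
  \emph{Step 3: the fan is regular.} Put
  \[
    \chi_\sigma(u;y) = \sum_{p,i} (-1)^{i-p} \dim H^p_i(\sigma)_u \; y^p \ .
  \]
  First let $\dim \sigma = n$, so that $S_\sigma$ has no non-trivial
  units. Adjoining generators weight by weight, we resolve
  $\bQ[S_\sigma]$ by a free graded-commutative differential algebra
  $\Sym(V)$, where $V$ is finite-dimensional in each weight and zero
  in weight~$0$. Then $C^{(p)}$ is quasi-isomorphic to
  $\Sym(V) \tensor \Sym^p(V[1])$ with a suitable differential
  \cite{BV}. Let $\alpha_\sigma(a)$ be the \textsc{Euler}
  characteristic of~$V_a$. In the completed monoid ring of~$S_\sigma$
  we have
  \begin{equation}
    \label{eq:product}
    \sum_{a \in S_\sigma} z^a = \prod_{a \neq 0} (1-z^a)^{-\alpha_\sigma(a)} \ , \qquad
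    \sum_u \chi_\sigma(u;y)\, z^u =
    \prod_{a \neq 0} \Big( \frac{1+yz^a}{1-z^a} \Big)^{\alpha_\sigma(a)} \ .
  \end{equation}
  At $y = -1$ the second product has value~$1$ and $y$-derivative
  $\sum_a \alpha_\sigma(a) z^a/(1-z^a)$.

  For a general cone $S_\sigma \iso M_\sigma \times \bar S_\sigma$,
  where $\bar S_\sigma$ has no non-trivial units. The
  \textsc{K\"unneth} formula gives
  $\chi_\sigma(u;y) = (1+y)^{n - \dim \sigma} \bar\chi_\sigma(\bar u;y)$,
  where $\bar\chi_\sigma$ is formed from~$\bar S_\sigma$ and $\bar u$
  is the class of~$u$ in $M/M_\sigma$. By~\eqref{eq:product}
  for~$\bar S_\sigma$, the value $\bar\chi_\sigma(\bar u;-1)$ is~$1$
  if $\bar u = 0$, and is~$0$ otherwise.

  By~\eqref{eq:acyclic} we have
  $\sum_\sigma c_\sigma \chi_\sigma(u;y) = 0$ for $u \neq 0$.
  Differentiate at $y = -1$. Cones of codimension at least two do not
  contribute, and $c_\theta = -1$ for each wall by Step~2. Hence
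  \begin{equation}
    \label{eq:euler2}
    \sum_{\dim \sigma = n} \ \sum_{a \,:\, u \in \bN a} \alpha_\sigma(a)
    = \# \{ \text{walls contained in } u^\perp \} \ .
  \end{equation}

  For $\dim \sigma = n$ let $\mathcal{E}_\sigma$ be the set of
  primitive generators of the rays of~$\sigma^\vee$, that is, of
  inward normals of the facets of~$\sigma$. Each wall in~$u^\perp$
  bounds exactly one cone on the side $u \geq 0$. The right-hand side
  of~\eqref{eq:euler2} therefore counts the pairs $(\sigma,e)$ with
  $e \in \mathcal{E}_\sigma$ and $u \in \bN e$. Define
  $\beta_\sigma(a) = \alpha_\sigma(a) - 1$ for
  $a \in \mathcal{E}_\sigma$, and $\beta_\sigma(a) = \alpha_\sigma(a)$
  otherwise. Then
  $\sum_\sigma \sum_{a : u \in \bN a} \beta_\sigma(a) = 0$ for all
  $u \neq 0$. Induction on the divisibility of~$u$ gives
  $\sum_\sigma \beta_\sigma(a) = 0$ for all $a \neq 0$.

  The ring $\bQ[S_\sigma]$ is a finite module over a polynomial ring
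  with variables indexed by~$\mathcal{E}_\sigma$, and has a finite
  graded free resolution over it. Thus
  \[
    P_\sigma = \prod_{e \in \mathcal{E}_\sigma} (1-z^e) \cdot \sum_{a \in S_\sigma} z^a
    = \prod_{a \neq 0} (1-z^a)^{-\beta_\sigma(a)}
  \]
  is a \textsc{Laurent} polynomial with constant term~$1$. We have
  just shown that $\sum_\sigma \log P_\sigma = 0$ in the
  $\bQ[M]$-module of all formal sums $\sum_{a \in M} r_a z^a$, each
  logarithm being expanded in its own cone~$\sigma^\vee$. For
  $v \in M^*$ apply the operator
  $\partial_v \colon z^a \mapsto \pair{a}{v} z^a$, and multiply by
  $P = \prod_\sigma P_\sigma$. Since
  $P_\sigma \, \partial_v \log P_\sigma = \partial_v P_\sigma$, the
  result is $\partial_v P = 0$. So $P$ is a constant, and it is
  non-zero as $\bQ[M]$ is a domain. Each $P_\sigma$ is then a unit
  of~$\bQ[M]$ with constant term~$1$, whence $P_\sigma = 1$. This says
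  that $S_\sigma$ is freely generated by~$\mathcal{E}_\sigma$. All
  $n$-dimensional cones are therefore regular, and by Step~2 every
  cone is a face of one of them.
\end{proof}

\end{document}
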